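\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={145mm,235mm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Wall-crossing for K\"{a}hler quotients]
{A short proof of wall-crossing for K\"{a}hler quotients of torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a torus act holomorphically on a compact K\"{a}hler manifold, with moment map $\Phi$.
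Wang and Yang proved that the K\"{a}hler quotient at an interior critical value of $\Phi$ receives a proper modification from each adjacent regular quotient, and that at a separating wall the two modifications share a center, over which the fibers are finite quotients of weighted projective spaces.
We give a short proof of these results, including the formula for the dimensions of the fibers.
Beyond the basic theory of a single K\"{a}hler quotient, which includes the slice theorem, it uses only the fact that the components of $\Phi$ increase along their gradient flows.
The proof also gives their factorization theorem for quasi-free actions, without assuming that the center is finite.
\end{abstract}

\maketitle
\tableofcontents

%==================================
\section{Introduction}

\subsection{Background}
Let $X$ be a compact connected K\"{a}hler manifold of dimension $n$ with K\"{a}hler form $\omega$, and let $T$ be a compact torus of dimension $d$ whose complexification $G$ acts holomorphically on $X$.
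We assume that the generic stabilizer is finite, that $T$ preserves $\omega$, and that there is a $T$-invariant moment map $\Phi:X\to\ft^{\ast}$.
Thus the function $\Phi^{\eta}=\langle\Phi,\eta\rangle$ and the vector field $\eta_{X}$ attached to $\eta\in\ft$ are related by
$$
d\Phi^{\eta}=\iota_{\eta_{X}}\omega .
$$
The image $\Delta=\Phi(X)$ is a convex polytope \cite{At82,GS82}, which the critical values of $\Phi$ cut into $d$-dimensional subpolytopes.
For every $\alpha\in\Delta$ the reduced space $X_{\alpha}=\Phi^{-1}(\alpha)/T$ is a compact complex space, the \emph{K\"{a}hler quotient} at $\alpha$ \cite{HL94,Sj95}.

\begin{prob}\label{prob}
Describe the change in the complex space $X_{\alpha}$ when $\alpha$ reaches, and then crosses, the boundary of a subpolytope.
\end{prob}

In the symplectic category, Guillemin--Sternberg \cite{GS89} answered the corresponding question for quasi-free actions.
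Torus quotients of projective varieties were compared by Goresky--MacPherson \cite{GM86}, Brion--Procesi \cite{BP90} and Hu \cite{Hu92}.
Thaddeus \cite{Th96} and Dolgachev--Hu \cite{DH98} then treated reductive groups, obtaining weighted projective fibers under hypotheses on the stabilizers along the wall, and Fujiki \cite{Fu96} carried part of that theory over to K\"{a}hler manifolds.
Recently Wang--Yang \cite{WY26} answered Problem \ref{prob} in the setting above, with no projectivity assumption and no hypothesis on the stabilizers along the wall.
The aim of this note is a simpler proof of their result.

\subsection{Summary of the results}
We keep the terminology of \cite{WY26}:
\begin{itemize}
\item[--] a \emph{subpolytope} $\Delta_{i}$ is the closure of a connected component, written $\inte\Delta_{i}$, of the set of regular values of $\Phi$ in $\Delta$;
\item[--] a \emph{wall} $F$ is a face of a subpolytope, and $\inte F$ is its relative interior;
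\item[--] $F$ \emph{separates} two subpolytopes if it is a $(d-1)$-dimensional face of both.
\end{itemize}

The first two theorems are \cite[Theorems 1.2 and 1.3]{WY26}, the second in its detailed form \cite[Theorem 4.7]{WY26}.

\begin{thm}[=Theorem \ref{m1}]\label{main-1}
If $\xi\in\inte\Delta_{i}$ and $\epsilon\in\Delta_{i}\cap\inte\Delta$, then there is a natural proper modification $f_{\xi,\epsilon}:X_{\xi}\to X_{\epsilon}$.
Its center $B$ depends only on $\epsilon$.
\end{thm}

Now let a wall $F$ separate $\Delta_{-}$ and $\Delta_{+}$, and take any $\xi\in\inte\Delta_{-}$, $\epsilon\in\inte F$ and $\zeta\in\inte\Delta_{+}$.

\begin{thm}[=Theorem \ref{m2}]\label{main-2}
The maps $f_{\xi,\epsilon}$ and $f_{\zeta,\epsilon}$ are proper modifications with the same center $B$.
Their fibers over any $p\in B$ are biholomorphic to quotients of weighted projective spaces by a finite group, and
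$$
\dim f_{\xi,\epsilon}^{-1}(p)+\dim f_{\zeta,\epsilon}^{-1}(p)=\codim_{p}(B,X_{\epsilon})-1 .
$$
\end{thm}

The proof identifies both maps near $p$ with a linear model.
From this model we also read off the next statement, which is \cite[Theorem 1.4]{WY26} when $B$ is finite.

\begin{thm}[=Theorem \ref{m3}]\label{main-3}
If the action is quasi-free, then $X_{\xi}$ and $X_{\zeta}$ have a common blow-up, with smooth centers $f_{\xi,\epsilon}^{-1}(B)$ and $f_{\zeta,\epsilon}^{-1}(B)$.
\end{thm}

The proofs of Theorems \ref{main-1} and \ref{main-2} in \cite{WY26} use the Hilbert--Mumford criterion, the orbit type stratification, Atiyah's theorem on orbit closures, the local convexity theorem, Morse--Bott theory, the Carrell--Sommese decompositions and Zariski's Main Theorem.
We invoke none of these.
We quote only the foundational results of Section \ref{pre}, each of which concerns the quotient at one fixed level.

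Three elementary arguments do the rest.
An open-and-closed argument compares the semistable sets at different levels (Lemma \ref{orbit}).
Next, the normal direction $\eta$ of the wall fixes every nearby critical point, and this forces the stabilizers on the wall to have dimension at most one (Lemma \ref{stab}).
That conclusion is the key point of \cite{WY26}, where it is reached through Proposition 3.7, Lemmas 3.8 and 3.9, and Proposition 4.3.
Finally, the sign of $\Phi^{\eta}$ decides which points of a slice are stable on either side of the wall (Proposition \ref{model}).
No normal form for $\omega$ or $\Phi$ is needed, and there is no reduction to the case $d=1$.

Several ideas are borrowed.
Reading stability from moment images of orbit closures goes back to \cite{At82,GM86,Hu92}.
Parts (i) and (iii) of Lemma \ref{orbit} are contained in \cite[Theorem 2]{At82}; we reprove them by the convexity argument of Kempf--Ness \cite{KN79}.
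The use of a slice in place of the plus and minus decompositions follows Thaddeus \cite[\S1]{Th96}, whose algebraic treatment is the closest in method.
The linear model and its blow-up are classical \cite{GS89,BP90,Th96}.

\subsection{Outline of the paper}
Section \ref{pre} states the quoted results.
Theorems \ref{main-1}, \ref{main-2} and \ref{main-3} are proved in Sections \ref{nat}, \ref{var} and \ref{qf} respectively.
We do not revisit the consequences for K\"{a}hler classes and Riemann--Roch numbers drawn in \cite[\S\S6--7]{WY26}.

\subsection*{Convention}
Analytic subsets, fibers and fiber products carry their reduced structure.
A \emph{proper modification with center $B$} is a proper holomorphic surjection $f:Y'\to Y$ such that $B$ and $f^{-1}(B)$ are nowhere dense analytic subsets and $f$ is biholomorphic over $Y\setminus B$.
As in \cite{WY26}, the center is not required to be minimal.

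%==================================
\section{Torus actions on K\"{a}hler manifolds}\label{pre}

For $\eta\in\ft$ the vector field $J\eta_{X}$ is the gradient of $\Phi^{\eta}$, so
\begin{equation}\label{grad}
\frac{d}{dt}\,\Phi^{\eta}(e^{\ii t\eta}x)=\bigl|\eta_{X}(e^{\ii t\eta}x)\bigr|^{2}\geq0 .
\end{equation}
Let $\ft_{x}=\{\eta\mid\eta_{X}(x)=0\}$.
If $ke^{\ii\eta}$ fixes $x$, with $k\in T$ and $\eta\in\ft$, then $\Phi^{\eta}(e^{\ii\eta}x)=\Phi^{\eta}(x)$, so $\eta\in\ft_{x}$ by \eqref{grad} and then $k\in T_{x}$.
Hence the stabilizer $G_{x}$ is the complexification of $T_{x}$.
The critical set of $\Phi$ is therefore
$$
\Sigma=\{x\mid\ft_{x}\neq0\}=\{x\mid\dim G_{x}>0\},
$$
a $G$-invariant analytic subset of $X$.
As $G$ is abelian, $\ft_{x}$ is constant along $Gx$, and so
\begin{equation}\label{const}
\Phi^{\eta}\text{ is constant on }\overline{Gx}\text{ for every }\eta\in\ft_{x}.
\end{equation}

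\begin{defn}
Put $P_{x}=\Phi(\overline{Gx})$, which by compactness is the closure of $\Phi(Gx)$.
The sets of \emph{semistable} and \emph{stable} points at the level $\alpha$ are
$$
X^{ss}_{\alpha}=\{x\in X\mid\alpha\in P_{x}\},\qquad
X^{s}_{\alpha}=\{x\in X\setminus\Sigma\mid\alpha\in\Phi(Gx)\}.
$$
\end{defn}

An \emph{analytic Hilbert quotient} of a holomorphic $G$-space $Y$ is an invariant, locally Stein, holomorphic surjection $\pi:Y\to Z$ with $\mathcal{O}_{Z}=(\pi_{\ast}\mathcal{O}_{Y})^{G}$.
We use the following standard properties \cite{HMP98}; see also \cite[\S1]{Gr10}.
Every invariant holomorphic map on $Y$ factors uniquely through $\pi$, so the quotient is unique.
The restriction of $\pi$ over an open subset of $Z$ is an analytic Hilbert quotient.
If $A\subset Y$ is an invariant analytic subset, then $\pi(A)$ is analytic and $A\to\pi(A)$ is an analytic Hilbert quotient.

\begin{thm}[{\cite{HL94,Sj95,HH96}}]\label{quot}
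For $\alpha\in\Delta$ the set $X^{ss}_{\alpha}$ is open and dense in $X$.
It has an analytic Hilbert quotient $\Pi_{\alpha}:X^{ss}_{\alpha}\to X_{\alpha}$, and $\Pi_{\alpha}$ induces a homeomorphism of $\Phi^{-1}(\alpha)/T$ onto $X_{\alpha}$.
\end{thm}

Thus each fiber of $\Pi_{\alpha}$ meets $\Phi^{-1}(\alpha)$ in a single orbit $Tb$, and by continuity of $\Pi_{\alpha}$ this fiber is $\{x\mid b\in\overline{Gx}\}$.
The local charts of $X_{\alpha}$ come from the holomorphic slice theorem \cite[Theorem 1.12]{Sj95}, \cite[(2.7)]{HL94}.
We state it in its linearized form, for which see \cite[Theorem 3.11]{Ma22}.

\begin{thm}\label{slice}
Let $b\in\Phi^{-1}(\alpha)$ and $H=G_{b}$.
There are an open neighborhood $W$ of $\Pi_{\alpha}(b)$, a finite-dimensional representation $N$ of $H$, an open neighborhood $S$ of $0\in N$ which is a union of fibers of the affine quotient map $q:N\to N\hq H$, and a $G$-equivariant biholomorphism
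$$
G\times_{H}S\longrightarrow U:=\Pi_{\alpha}^{-1}(W),\qquad[1,0]\longmapsto b .
$$
\end{thm}

We regard $S$ as a subset of $X$ through $v\mapsto[1,v]$.
Then $G_{v}=H_{v}$ for $v\in S$, and uniqueness of quotients identifies $W$ with the open set $q(S)\subset N\hq H$.

%==================================
\section{Natural morphisms between quotients}\label{nat}

\subsection{Moment images of orbits}
Interiors of the sets $P_{x}$ are taken in $\ft^{\ast}$.

\begin{lem}\label{orbit}
Let $x\in X$.
\begin{itemize}
\item[(i)] If $x\notin\Sigma$, then $\Phi(Gx)$ is open.
\item[(ii)] If $P_{x}$ meets $\inte\Delta_{i}$, then $\Delta_{i}\subset P_{x}$.
\item[(iii)] $x\in X^{s}_{\alpha}$ if and only if $\alpha\in\inte P_{x}$.
\end{itemize}
\end{lem}

\begin{proof}
The map $m:\ft\to\ft^{\ast}$, $m(\eta)=\Phi(e^{\ii\eta}x)$, has image $\Phi(Gx)$.
By \eqref{grad}, we have $\langle dm_{\eta}(\theta),\theta\rangle=|\theta_{X}(e^{\ii\eta}x)|^{2}$.
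For $x\notin\Sigma$ this makes $dm_{\eta}$ invertible at every $\eta$, which proves (i).
Integrating along a segment, we also get
\begin{equation}\label{mono}
\langle m(\eta)-m(\theta),\eta-\theta\rangle\geq0\qquad(\eta,\theta\in\ft).
\end{equation}

(ii) A point of $P_{x}\cap\inte\Delta_{i}$ is a regular value $\Phi(y)$ with $y\in\overline{Gx}$.
Then $y\notin\Sigma$, and $P_{x}$ contains the open set $\Phi(Gy)$.
So $P_{x}\cap\inte\Delta_{i}$ is open and closed in the connected set $\inte\Delta_{i}$.
If it is nonempty, then $P_{x}$ contains $\inte\Delta_{i}$ and hence its closure.

(iii) Necessity follows from (i).
Conversely, let $\alpha\in\inte P_{x}$.
Then $x\notin\Sigma$ by \eqref{const}.
Choose $\eta_{k}$ with $m(\eta_{k})\to\alpha$.
If the $\eta_{k}$ were unbounded, we could assume $|\eta_{k}|\to\infty$ and $\eta_{k}/|\eta_{k}|\to u\neq0$.
Dividing \eqref{mono} by $|\eta_{k}|$ would give $\langle\alpha-m(\theta),u\rangle\geq0$ for all $\theta$.
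This is impossible, as it puts $P_{x}$ in a half-space with $\alpha$ on the boundary.
So a subsequence converges to some $\eta$, and $\alpha=m(\eta)\in\Phi(Gx)$.
\end{proof}

\subsection{From a subpolytope to its boundary}
For $\xi\in\inte\Delta_{i}$ and $\epsilon\in\Delta_{i}$, parts (ii) and (iii) of the lemma give
\begin{equation}\label{incl}
X^{s}_{\epsilon}\ \subset\ X^{s}_{\xi}=X^{ss}_{\xi}
=\{x\mid P_{x}\cap\inte\Delta_{i}\neq\emptyset\}
=\{x\mid\Delta_{i}\subset P_{x}\}\ \subset\ X^{ss}_{\epsilon}.
\end{equation}
The restriction of $\Pi_{\epsilon}$ to $X^{s}_{\xi}$ thus factors through a holomorphic map $f_{\xi,\epsilon}:X_{\xi}\to X_{\epsilon}$.
Put $B=\Pi_{\epsilon}(\Sigma\cap X^{ss}_{\epsilon})$.
This is an analytic subset of $X_{\epsilon}$ which depends only on $\epsilon$.

\begin{thm}\label{m1}
If $\epsilon\in\Delta_{i}\cap\inte\Delta$, then $f_{\xi,\epsilon}$ is a proper modification with center $B$.
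\end{thm}

\begin{proof}
Consider the fiber of $\Pi_{\epsilon}$ through $b\in\Phi^{-1}(\epsilon)$.
If $b\notin\Sigma$, each of its points $x$ satisfies $\epsilon\in\inte P_{b}\subset\inte P_{x}$, so the fiber consists of stable points and misses $\Sigma$.
If $b\in\Sigma$, the fiber meets $\Phi^{-1}(\epsilon)$ only in $Tb\subset\Sigma$, so it contains no stable point.
Hence
$$
\Pi_{\epsilon}^{-1}(X_{\epsilon}\setminus B)=X^{s}_{\epsilon}.
$$
Since $X^{s}_{\epsilon}\subset X^{s}_{\xi}$, the open sets $X_{\epsilon}\setminus B$ and $X_{\xi}\setminus f_{\xi,\epsilon}^{-1}(B)$ are both analytic Hilbert quotients of $X^{s}_{\epsilon}$.
By uniqueness, $f_{\xi,\epsilon}$ is a biholomorphism between them.

Let $\alpha$ run through a countable dense subset of $\Delta$.
By Baire's theorem $\bigcap_{\alpha}X^{ss}_{\alpha}$ is dense in $X$.
Its points have $P_{x}=\Delta$, so they lie in $X^{s}_{\epsilon}$ by Lemma \ref{orbit}(iii).
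Thus $X^{s}_{\epsilon}$ is dense, and so are the two open sets above.
Finally $X_{\xi}$ is compact, so $f_{\xi,\epsilon}$ is proper, and its image, being closed and dense, is $X_{\epsilon}$.
\end{proof}

%==================================
\section{Variation across a wall}\label{var}

Let $F$ separate $\Delta_{-}$ and $\Delta_{+}$, and let $\xi\in\inte\Delta_{-}$, $\epsilon\in\inte F$ and $\zeta\in\inte\Delta_{+}$.
Subtracting a constant from $\Phi$, we assume $\epsilon=0$.
Let $\eta\in\ft$ be a normal to $F$ pointing into $\Delta_{+}$.
Then a small open ball $D$ about $0$ satisfies
\begin{equation}\label{wall}
D_{\pm}:=\{\alpha\in D\mid\pm\langle\alpha,\eta\rangle>0\}\subset\inte\Delta_{\pm}.
\end{equation}
This is all that we use about the wall.
It implies $D\subset\Delta$, so Theorem \ref{m1} applies to both $f_{\xi,\epsilon}$ and $f_{\zeta,\epsilon}$.

Fix $p\in B$ and write $p=\Pi_{\epsilon}(b)$ with $\Phi(b)=0$.
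The proof of Theorem \ref{m1} shows that $b\in\Sigma$.
Take $H$, $N$, $S$, $U$ and $W$ as in Theorem \ref{slice}.

\subsection{Stabilizers on the wall}

\begin{lem}\label{stab}
We have $\ft_{b}=\RR\eta$.
\end{lem}

\begin{proof}
By \eqref{wall}, $\Phi^{\eta}$ vanishes on $\Sigma\cap\Phi^{-1}(D)$.
If $x$ lies in this set, then so does $e^{\ii t\eta}x$ for small $t$, and \eqref{grad} gives $\eta\in\ft_{x}$.
In particular $\eta\in\ft_{b}$.

Suppose that $\dim H\geq2$.
As $H$ is abelian and reductive, $N$ has a basis of eigenvectors of $H$, which we scale to lie in $S\cap\Phi^{-1}(D)$.
Each is fixed by the kernel of a character of $H$, a group of positive dimension.
Each therefore lies in $\Sigma\cap\Phi^{-1}(D)$, and so is fixed by $e^{\RR\eta}$.
Then $e^{\RR\eta}$ acts trivially on $N$, hence on the open set $U$.
This gives $U\subset\Sigma$, contradicting the density of $X^{s}_{\xi}$.
\end{proof}

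\subsection{The local model}
By Lemma \ref{stab}, the identity component $H^{0}$ of $H$ is isomorphic to $\CC^{\ast}$.
Choose the isomorphism so that $e^{\ii t\eta}\to0$ as $t\to-\infty$, and let $\Gamma$ be the finite group $H/H^{0}$.
The signs of the weights of $H^{0}$ give an $H$-invariant splitting
$$
N=N_{-}\oplus N_{0}\oplus N_{+},\qquad v=v_{-}+v_{0}+v_{+},
$$
and $\Sigma\cap S=N_{0}\cap S$.
Put $S^{\pm}=\{v\in S\mid v_{\pm}\neq0\}$.

\begin{prop}\label{model}
We have $S\cap X^{s}_{\xi}=S^{-}$ and $S\cap X^{s}_{\zeta}=S^{+}$.
\end{prop}

\begin{proof}
Let $v\in S$, and suppose first that $v_{-}=0$.
Then $e^{\ii t\eta}v\to v_{0}$ as $t\to-\infty$, and $v_{0}\in S$ because $q(v_{0})=q(v)$.
Since $\eta\in\ft_{v_{0}}$ and $0\in P_{v_{0}}$, the function $\Phi^{\eta}$ vanishes on $Gv_{0}$ by \eqref{const}.
Now \eqref{grad} gives
\begin{equation}\label{half}
\Phi^{\eta}(gv)\geq\lim_{t\to-\infty}\Phi^{\eta}(e^{\ii t\eta}gv)=\Phi^{\eta}(gv_{0})=0
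\qquad(g\in G).
\end{equation}
So $P_{v}$ misses $D_{-}$, and $v\notin X^{s}_{\xi}$ by \eqref{incl}.
If in addition $v_{+}\neq0$, then $v\notin\Sigma$, so $\Phi(Gv)$ is an open set with $0$ in its closure.
By \eqref{half} it must meet $D_{+}$, and hence $v\in X^{s}_{\zeta}$.
The case $v_{+}=0$ is symmetric.

Suppose finally that $v_{-}$ and $v_{+}$ are both nonzero.
Then $Hv$ is closed in $N$, so $Gv$ is closed in $U$.
The nonempty set $\overline{Gv}\cap\Phi^{-1}(0)$ lies in the $\Pi_{\epsilon}$-fiber of $v$, hence in $U$, hence in $Gv$.
As $v\notin\Sigma$, we get $v\in X^{s}_{\epsilon}\subset X^{s}_{\xi}\cap X^{s}_{\zeta}$.
\end{proof}

At a regular value every semistable orbit meets the level set, so the fibers of $\Pi_{\xi}$ and $\Pi_{\zeta}$ are single $G$-orbits.
The proposition says that $U\cap X^{s}_{\xi}=G\times_{H}S^{-}$ and $U\cap X^{s}_{\zeta}=G\times_{H}S^{+}$.
Taking quotients, we find that the part of $X_{\xi}\to X_{\epsilon}\leftarrow X_{\zeta}$ lying over $W$ is isomorphic to the diagram
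\begin{equation}\label{linear}
S^{-}/H\longrightarrow q(S)\longleftarrow S^{+}/H
\end{equation}
induced by $q$.
Here $p$ corresponds to $q(0)$, and $B\cap W$ to $q(N_{0}\cap S)\cong(N_{0}\cap S)/\Gamma$.

\begin{thm}\label{m2}
The maps $f_{\xi,\epsilon}$ and $f_{\zeta,\epsilon}$ are proper modifications with the same center $B$.
For each $p\in B$, with the notation above:
\begin{itemize}
\item[(i)] the spaces $\PP_{\pm}=(N_{\pm}\setminus\{0\})/H^{0}$ are weighted projective spaces, and there are biholomorphisms $f_{\xi,\epsilon}^{-1}(p)\cong\PP_{-}/\Gamma$ and $f_{\zeta,\epsilon}^{-1}(p)\cong\PP_{+}/\Gamma$, where $\Gamma=G_{b}/G_{b}^{0}$;
\item[(ii)] $\dim f_{\xi,\epsilon}^{-1}(p)+\dim f_{\zeta,\epsilon}^{-1}(p)=\codim_{p}(B,X_{\epsilon})-1$.
\end{itemize}
\end{thm}

\begin{proof}
The first assertion is Theorem \ref{m1}.
The fiber of $q$ through $0$ is
$$
\{v\in N\mid0\in\overline{H^{0}v}\}=N_{-}\cup N_{+}.
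$$
It is contained in $S$ and meets $S^{\pm}$ in the invariant analytic subset $N_{\pm}\setminus\{0\}$.
So the fibers of \eqref{linear} over $q(0)$ are $(N_{\pm}\setminus\{0\})/H=\PP_{\pm}/\Gamma$.
They are nonempty because both maps are surjective, and the weights on each $N_{\pm}$ have a single sign.
This proves (i).

We have $\dim N=n-\dim G/H=n-d+1$ and $\dim_{p}B=\dim N_{0}$, while $X_{\epsilon}$ has pure dimension $n-d$, like its modification $X^{s}_{\xi}/G$.
Therefore
$$
(\dim N_{-}-1)+(\dim N_{+}-1)=(n-d-\dim N_{0})-1=\codim_{p}(B,X_{\epsilon})-1,
$$
which is (ii).
\end{proof}

\begin{rem}
In \cite[Theorem 4.7]{WY26} the codimension is that of $\Pi_{\epsilon}(Z\cap X^{ss}_{\epsilon})$, where $Z$ is the component through $b$ of the fixed set of $H^{0}$.
Near $p$ this set is $q(N_{0}\cap S)$, so the two formulas agree.
For $d=1$ we have $H=G$, so $\Gamma$ is trivial and the fibers are weighted projective spaces, as in \cite[Theorem 4.2]{WY26}.
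\end{rem}

%==================================
\section{Quasi-free actions}\label{qf}

We keep the setting of Section \ref{var} and suppose that the action is \emph{quasi-free}, meaning that all stabilizers $T_{x}$ are connected.
Then all the groups $G_{x}$ are connected, and $X_{\xi}$ and $X_{\zeta}$ are manifolds by Theorem \ref{slice}.
Put $A_{\xi}=f_{\xi,\epsilon}^{-1}(B)$ and $A_{\zeta}=f_{\zeta,\epsilon}^{-1}(B)$.

\begin{thm}\label{m3}
The spaces $A_{\xi}$, $A_{\zeta}$, $B$ and $V=X_{\xi}\times_{X_{\epsilon}}X_{\zeta}$ are smooth.
The projections from $V$ to $X_{\xi}$, $X_{\zeta}$ and $X_{\epsilon}$ are the blow-ups along $A_{\xi}$, $A_{\zeta}$ and $B$ respectively.
\end{thm}

\begin{proof}
The assertions are local over $X_{\epsilon}$ and clear away from $B$, so we work in \eqref{linear}.
Here $H=\CC^{\ast}$.
A nonzero vector of weight $a\neq0$ has a stabilizer of order $|a|$, so all weights on $N_{\pm}$ equal $\pm1$.
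Hence $q(v)=(v_{0},v_{-}\otimes v_{+})$ and $N\hq H=N_{0}\times Q$, where $Q\subset N_{-}\otimes N_{+}$ is the cone of tensors of rank at most one.

Write $\ell_{\pm}$ for lines in $N_{\pm}$, and consider the vector bundles
$$
E_{-}=\{(\ell_{-},z)\mid z\in\ell_{-}\otimes N_{+}\},\qquad
E_{+}=\{(\ell_{+},z)\mid z\in N_{-}\otimes\ell_{+}\}
$$
over $\PP_{-}$ and $\PP_{+}$.
The maps $v\mapsto(v_{0},\CC v_{\pm},v_{-}\otimes v_{+})$ identify $\{v\in N\mid v_{\pm}\neq0\}/H$ with $N_{0}\times E_{\pm}$.
Thus \eqref{linear} is the restriction over $q(S)$ of the product of $N_{0}$ with $E_{-}\to Q\leftarrow E_{+}$.
The sets $A_{\xi}$ and $A_{\zeta}$ correspond to the zero sections, and $B$ to the vertex of $Q$.
The fiber product is
$$
E_{-}\times_{Q}E_{+}=\{(\ell_{-},\ell_{+},z)\mid z\in\ell_{-}\otimes\ell_{+}\},
$$
the total space of $\mathcal{O}(-1,-1)$ over $\PP_{-}\times\PP_{+}$.
This manifold is the blow-up of each $E_{\pm}$ along its zero section, and the blow-up of the cone $Q$ at its vertex.
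\end{proof}

%==================================
\begin{thebibliography}{HMP98}

\bibitem[At82]{At82}
M. F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. \textbf{14} (1982), 1--15.

\bibitem[BP90]{BP90}
M. Brion and C. Procesi, \emph{Action d'un tore dans une vari\'{e}t\'{e} projective}, in: Operator algebras, unitary representations, enveloping algebras, and invariant theory, Progr. Math. \textbf{92}, Birkh\"{a}user, 1990, 509--539.

\bibitem[DH98]{DH98}
I. Dolgachev and Y. Hu, \emph{Variation of geometric invariant theory quotients}, Publ. Math. Inst. Hautes \'{E}tudes Sci. \textbf{87} (1998), 5--56.

\bibitem[Fu96]{Fu96}
A. Fujiki, \emph{K\"{a}hler quotient and equivariant cohomology}, in: Moduli of vector bundles, Lecture Notes in Pure and Appl. Math. \textbf{179}, Dekker, 1996, 39--53.

\bibitem[GM86]{GM86}
M. Goresky and R. MacPherson, \emph{On the topology of algebraic torus actions}, in: Algebraic groups, Utrecht 1986, Lecture Notes in Math. \textbf{1271}, Springer, 1987, 73--90.

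\bibitem[Gr10]{Gr10}
D. Greb, \emph{Projectivity of analytic Hilbert and K\"{a}hler quotients}, Trans. Amer. Math. Soc. \textbf{362} (2010), 3243--3271.

\bibitem[GS82]{GS82}
V. Guillemin and S. Sternberg, \emph{Convexity properties of the moment mapping}, Invent. Math. \textbf{67} (1982), 491--513.

\bibitem[GS89]{GS89}
V. Guillemin and S. Sternberg, \emph{Birational equivalence in the symplectic category}, Invent. Math. \textbf{97} (1989), 485--522.

\bibitem[HH96]{HH96}
P. Heinzner and A. Huckleberry, \emph{K\"{a}hlerian potentials and convexity properties of the moment map}, Invent. Math. \textbf{126} (1996), 65--84.

\bibitem[HL94]{HL94}
P. Heinzner and F. Loose, \emph{Reduction of complex Hamiltonian $G$-spaces}, Geom. Funct. Anal. \textbf{4} (1994), 288--297.

\bibitem[HMP98]{HMP98}
P. Heinzner, L. Migliorini and M. Polito, \emph{Semistable quotients}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{26} (1998), 233--248.

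\bibitem[Hu92]{Hu92}
Y. Hu, \emph{The geometry and topology of quotient varieties of torus actions}, Duke Math. J. \textbf{68} (1992), 151--184.

\bibitem[KN79]{KN79}
G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, in: Algebraic geometry, Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem[Ma22]{Ma22}
M. Mayrand, \emph{Stratification of singular hyperk\"{a}hler quotients}, Complex Manifolds \textbf{9} (2022), 261--284; numbering as in arXiv:1807.05992.

\bibitem[Sj95]{Sj95}
R. Sjamaar, \emph{Holomorphic slices, symplectic reduction and multiplicities of representations}, Ann. of Math. (2) \textbf{141} (1995), 87--129.

\bibitem[Th96]{Th96}
M. Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. \textbf{9} (1996), 691--723.

\bibitem[WY26]{WY26}
X. Wang and X. Yang, \emph{Comparison of K\"{a}hler quotients of torus actions}, arXiv:2607.06345 (2026).

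\end{thebibliography}

\end{document}
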